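\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newenvironment{numpar}[1]{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1}\ }{\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Hh}{\mathcal H^{\circ}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Xx}{\mathfrak X}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}

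\title{The kernel of the Habiro regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garoufalidis, Scholze, Wheeler and Zagier attach to every class in $K_3$ of a number field $F$ a line bundle over the Habiro ring of $F$. We ask which of these line bundles are trivial.

We show that a class with trivial line bundle must come, rationally, from the largest totally real or CM subfield of $F$. So the regulator is injective modulo torsion whenever $F$ has no CM subfield. Conversely, over the roots of unity of order prime to $6\operatorname{disc}F$, all classes from abelian subfields give line bundles of finite order, and we write down generators. This determines the kernel rationally, unless $F$ contains a non-abelian CM field. The main step is a rigidity theorem for $\ell$-adic power series whose values at roots of unity are global units. It also shows that a fixed power of every unit of the Habiro ring is defined over the largest totally real or CM subfield.
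\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a number field. Fix an integer $\Delta>0$ that is divisible by $6$ and by all primes ramified in $F$, and put $R=\Oo_F[1/\Delta]$.

\subsection{The Habiro regulator}

Extending a construction of Habiro \cite{Hab}, Garoufalidis--Scholze--Wheeler--Zagier \cite{GSWZ} define a ring $\mathcal H_R$. Its elements are collections of power series, one at each root of unity, that match $p$-adically after a Frobenius twist. They also define an invertible $\mathcal H_R$-module $\mathcal H_{R,\xi}$ for every $\xi\in K_3(F)$.

The ring $\mathcal H_R$ is a product of domains. We'll work with the factor $\Hh_R$ belonging to the roots of unity of order prime to $\Delta$, which is denoted $\mathcal H_R|_\Delta$ in \cite{GSWZ}. The \emph{Habiro regulator} is the homomorphism
\[
\reg\colon K_3(F)\longrightarrow\Pic(\Hh_R),\qquad \xi\longmapsto[\Hh_{R,\xi}].
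\]

\begin{numpar}{Question.}\label{qst}
\emph{What is the kernel of the Habiro regulator? In particular, is the regulator injective modulo torsion, as Borel's is?}
\end{numpar}

\begin{numpar}{Why ask?}
The modules $\Hh_{R,\xi}$ were introduced to hold the perturbative series of complex Chern--Simons theory. For a hyperbolic knot, $\xi$ is the Bloch invariant. If the module is free, such a series is a fixed generator times an element of the ring. If the regulator is injective modulo torsion, the isomorphism class of the module already determines the hyperbolic volume.
\end{numpar}

\begin{numpar}{Earlier work.}
It is pointed out in \cite[\S1.5]{GSWZ} that the modules need not be free, but we know of no published bound on the kernel. The closest result is due to Calegari--Garoufalidis--Zagier \cite{CGZ}. The fibre of $\Hh_{R,\xi}$ at $\zeta_m$ is induced from a $\mu_m$-torsor, and they show that for suitable $m$ this torsor determines $\xi$ modulo $m$. That doesn't answer Question~\ref{qst}, because the line bundle forgets the torsor. Indeed, $\Pic(R[\zeta_m]\ps{q-\zeta_m})$ is finite, so no single root of unity can show that a class has infinite order. A different regulator built from $\mathcal H_R$, defined on $K_1$, has been constructed by Bouis and Gazda \cite{BG}.
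\end{numpar}

\subsection{Bounds for the kernel}

Let $F^\cm\subseteq F$ be the largest subfield that is totally real or CM. Let $F^\ab\subseteq F^\cm$ be the largest subfield that is abelian over $\Q$.

\begin{thm}[see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
For every $F$ and $\Delta$,
\[
K_3(F^\ab)\otimes\Q\ \subseteq\ \ker(\reg)\otimes\Q\ \subseteq\ K_3(F^\cm)\otimes\Q .
\]
\end{thm}

\begin{cor}[see \ref{par:proofcor}]\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ has no CM subfield, then $\ker(\reg)$ is the torsion subgroup of $K_3(F)$. This applies to every field with a real embedding.
\item[(b)] If $F$ contains an imaginary abelian field, then $\ker(\reg)$ is infinite.
\item[(c)] If $F$ contains no non-abelian CM field, then the image of $\reg$ has rank $r_2(F)-r_2(F^\ab)$.
\end{enumerate}
\end{cor}

\begin{exm}
The knots $5_2$ and $(-2,3,7)$ considered in \cite{GSWZ} give a non-torsion class in $K_3$ of the cubic field of discriminant $-23$. No non-zero tensor power of its module is free. The figure-eight knot gives the class $2[e^{\pi i/3}]$ over $\Q(\sqrt{-3})$. This class is non-torsion too, but its module is free by Proposition~\ref{prop:free}.
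\end{exm}

\begin{numpar}{What remains open.}
We don't decide what happens to the classes in $K_3(F^\cm)\otimes\Q$ that lie outside $K_3(F^\ab)\otimes\Q$. Also, the upper bound in Theorem~\ref{thm:main} holds a fortiori for the map to $\Pic(\mathcal H_R)$, whereas we prove the lower bound only for the factor $\Hh_R$.
\end{numpar}

\subsection{Units and values at roots of unity}

The reason for the upper bound is that Habiro rings have very few units. Put $R^\cm=\Oo_{F^\cm}[1/\Delta]$.

\begin{thm}[see Theorem~\ref{thm:units}]\label{thm:unitsintro}
There is an integer $e\geqslant1$, depending only on $F$, such that $u^e\in\Hh_{R^\cm}$ for every unit $u$ of $\Hh_R$.
\end{thm}

For a complex cubic field, for example, no non-zero power of the fundamental unit is the value at $q=1$ of a unit of $\Hh_R$. The statement resembles the theorem of Artin and Weil that infinity types of algebraic Hecke characters come from $F^\cm$ \cite{Weil}. Our argument also says something about sections that aren't generators:

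\begin{thm}[see Proposition~\ref{prop:values}]
Suppose that the image of $\xi$ in $K_3(F)\otimes\Q$ doesn't lie in $K_3(F^\cm)\otimes\Q$. Let $f\in\Hh_{R,\xi}$ be non-zero at $q=1$. Then for all but finitely many primes $\ell$ that split completely in $F$, the algebraic numbers $f(\zeta_{\ell^n})^{\ell^n}$, $n\geqslant 1$, are non-zero, and infinitely many rational primes lie below the primes occurring in their factorisations.
\end{thm}

\begin{numpar}{Outline of the argument.}
At a completely split prime $\ell$, the expansions of a unit at the $\ell$-power roots of unity glue to one $\ell$-adic power series. Its values are global $S$-units, and its derivatives are algebraic. The first property and the explicit reciprocity law give linear relations between $\ell$-adic logarithms of units. The second property makes the coefficients of these relations algebraic. We then apply the Baker--Brumer theorem in the group algebra, as in the work of Ax and Brumer on Leopoldt's conjecture \cite{Ax,Bru}.

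For the lower bound we use the Pochhammer symbol $(q^{1/2}z;q)_\infty$ at a root of unity $z$. It appears in \cite{GSWZ} as a source of $p$-adic sections. We check that over a cyclotomic field its expansions, suitably twisted, form a global generator.
\end{numpar}

\subsection{Organisation of this paper}

We recall the definitions in \S\ref{sec:recall}. The rigidity theorem for power series is proved in \S\ref{sec:rigid}, which doesn't involve Habiro rings. We deduce Theorem~\ref{thm:unitsintro} and the upper bound in \S\ref{sec:upper}. The lower bound is proved in \S\ref{sec:lower}, independently of \S\S\ref{sec:rigid}--\ref{sec:upper}.

\begin{numpar}{Notation and conventions.}\label{par:notation}
\begin{enumerate}
\item[(a)] \textbf{Roots of unity.} We choose primitive roots of unity with $\zeta_{mm'}=\zeta_m\zeta_{m'}$ for coprime $m,m'$ and $\zeta_{p^{r+1}}^p=\zeta_{p^r}$. The index $m$ is always prime to $\Delta$. By ramification, $F$ and $\Q(\zeta_m)$ are then linearly disjoint. For $\gamma$ prime to $m$, we let $\sigma_\gamma$ fix $F$ and send $\zeta_m$ to $\zeta_m^\gamma$.
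\item[(b)] \textbf{The group $N$.} If $F/\Q$ is Galois with group $G$, let $N\subseteq G$ be generated by all products $cc'$ of two complex conjugations. It is a normal subgroup contained in $[G,G]$, and $F^N=F^\cm$. In general, $F^\cm=F\cap\widetilde F^\cm$, where $\widetilde F$ is the Galois closure. The same $\Delta$ can be used for $F$ and $\widetilde F$.
\item[(c)] \textbf{$K$-theory.} The group $K_3(F)$ is finitely generated of rank $r_2(F)$, and the order of its torsion subgroup divides a power of $\Delta$; see \cite[\S1.2]{CGZ}. By the usual transfer argument, $K_3(-)\otimes\Q$ satisfies Galois descent.
\end{enumerate}
\end{numpar}

\section{Habiro rings and their line bundles}\label{sec:recall}

\subsection{The ring}

\begin{numpar}{Frobenius gluing.}\label{par:ring}
For $p\nmid\Delta$ let $\varphi_p$ be the Frobenius automorphism of $R_p=R\otimes\Z_p$. Extend it to $R_p[\zeta_m]\ps x$, where $R_p[\zeta_m]=R_p\otimes\Z[\zeta_m]$, by fixing $\zeta_m$ and $x$. Following \cite[Definition~1.1]{GSWZ}, the ring $\Hh_R$ consists of the collections $f=(f_m)$ with $f_m\in R[\zeta_m]\ps x$ such that
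\begin{equation}\label{eq:glue}
f_m(x+\zeta_{pm}-\zeta_m)=(\varphi_pf_{pm})(x)\quad\text{in }R_p[\zeta_{pm}]\ps x
\end{equation}
for all $m$ and all $p\nmid\Delta$. We regard $f_m$ as the expansion of $f(q)$ at $q=\zeta_m+x$. Expansions at the other primitive $m$th roots of unity are obtained by applying the $\sigma_\gamma$. This gives a meaning to $f(q^\gamma)$ at roots of unity of order prime to $\gamma$. We'll need four properties.
\begin{enumerate}
\item[(a)] The map $f\mapsto f_1$ is injective, since $f_m=0$ implies $f_{pm}=0$. So $\Hh_R$ is a domain.
\item[(b)] $\Hh_R$ is functorial in $F$, because $\varphi_p$ is. If $F/F'$ is Galois and $R'=\Oo_{F'}[1/\Delta]$, the ring of $\Gal(F/F')$-invariants is $\Hh_{R'}$.
\item[(c)] $\Hh_R$ is finite \'etale over $\Hh_{\Z[1/\Delta]}$. See \cite[\S1.4]{GSWZ}, and compare \cite[Theorem~2.9]{Wag}.
\item[(d)] Suppose $\ell\nmid\Delta$ splits completely in $F$, so that $\varphi_\ell$ is the identity. Put $g(q)=f_1(q-1)$. By \eqref{eq:glue} and induction, $f_{\ell^n}(x)$ is the $\ell$-adic re-expansion $g(\zeta_{\ell^n}+x)$. In particular, $g(\zeta)$ and $g'(\zeta)$ lie in $R[\zeta]$ for all $\zeta\in\mu_{\ell^\infty}$.
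\end{enumerate}
\end{numpar}

\subsection{The modules}

\begin{numpar}{Chern classes.}\label{par:chern}
The square of the \'etale Chern class is a homomorphism
\[
\varepsilon_m\colon K_3(F)/m\longrightarrow F(\zeta_m)^\times/m,
\]
functorial in $F$. By \cite[Theorem~1.5]{CGZ}, there is an integer $M_F$ such that $\varepsilon_m$ is injective whenever $m$ is prime to $M_F$.

Choose a representative $\varepsilon$ of $\varepsilon_m(\xi)$ and a formal $m$th root $\theta_m$ of it; we take $\theta_1=1$. The Chern class comes with an \emph{equivariance datum}. In concrete terms, this consists of elements $w_\gamma\in F(\zeta_m)^\times$, for the integers $\gamma$ prime to $m$, such that
\begin{equation}\label{eq:datum}
w_\gamma^m=\sigma_\gamma(\varepsilon)^\gamma/\varepsilon,\qquad
w_{\gamma\gamma'}=\sigma_\gamma(w_{\gamma'})^\gamma w_\gamma,\qquad
w_{\gamma+m}=w_\gamma\,\sigma_\gamma(\varepsilon).
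\end{equation}
The expression $\sigma_\gamma(\theta_m)^\gamma$ is then read as $w_\gamma\theta_m$. The next lemma shows that we may use any such datum.
\end{numpar}

\begin{lem}\label{lem:datum}
Any two systems satisfying \eqref{eq:datum} for the same $\varepsilon$ differ by a substitution $\theta_m\mapsto\eta\theta_m$ with a unique $\eta\in\mu_m$.
\end{lem}

\begin{proof}
Their ratio $c_\gamma$ lies in $\mu_m$ and satisfies $c_{\gamma\gamma'}=c_{\gamma'}^{\gamma^2}c_\gamma$. Computing $c_{2\gamma}$ in two ways gives $c_\gamma^3=c_2^{\gamma^2-1}$. As $m$ is prime to $6$, we get $c_\gamma=\eta^{\gamma^2-1}$, where $\eta$ is the cube root of $c_2$ in $\mu_m$. This is the effect of the substitution, and the case $\gamma=2$ shows uniqueness.
\end{proof}

\begin{numpar}{Sections.}\label{par:module}
Let $D_p\colon K_3(F)\to F\otimes\Q_p$ be the $p$-adic dilogarithm. Write $q=\zeta_m+x=\zeta_me^h$. An \emph{invertible local section} at $p\nmid\Delta$ is a collection
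\[
f_m\in\theta_m\bigl(R_p[\zeta_m]^\times+xR_p[1/p][\zeta_m]\ps x\bigr),\qquad p\nmid m,
\]
such that the Laurent series $\log\widehat f_m=D_p(\xi)/(m^2h)+\log f_m$ satisfy
\begin{equation}\label{eq:local}
\log\widehat f(q)-\tfrac1p\varphi_p\log\widehat f(q^p)\in x^{-1}R_p[\zeta_m]\ps x
\end{equation}
at each $\zeta_m$. The module $\Hh_{R,\xi}$ consists of the collections $f_m\in\theta_mF(\zeta_m)\ps x$ with the following two properties \cite[Definitions~1.3 and~1.4]{GSWZ}.
\begin{enumerate}
\item[(L)] For every $p\nmid\Delta$, the collection $(f_m)_{p\nmid m}$ lies in the span of the invertible local sections over $\prod_{p\nmid m}R_p[\zeta_m]\ps x$.
\item[(G)] For every $\gamma\geqslant1$ we have $f(q^\gamma)^\gamma f(q^{-1})\in\Hh_{R[1/\gamma]}$. This ring is formed with $\gamma\Delta$ in place of $\Delta$.
\end{enumerate}
\end{numpar}

\begin{thm}[{\cite[Theorem~2]{GSWZ}}]\label{thm:GSWZ}
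We have $\Hh_{R,0}=\Hh_R$, and multiplication induces isomorphisms $\Hh_{R,\xi}\otimes_{\Hh_R}\Hh_{R,\xi'}\cong\Hh_{R,\xi+\xi'}$.
\end{thm}

\begin{cor}\label{cor:basechange}
Let $F'\subseteq F$ and $\xi\in K_3(F')$. Then $\Hh_{R',\xi}\otimes_{\Hh_{R'}}\Hh_R\cong\Hh_{R,\xi}$. Moreover, $\Hh_{R',\xi}$ has finite order in the Picard group if and only if $\Hh_{R,\xi}$ does.
\end{cor}

\begin{proof}
Write $1=\sum f_if_i'$ with $f_i\in\Hh_{R',\xi}$ and $f_i'\in\Hh_{R',-\xi}$. Every $f\in\Hh_{R,\xi}$ equals $\sum f_i\cdot(f_i'f)$. So the natural map is a surjection of invertible modules, hence an isomorphism. By \ref{par:ring}(a) and (c), $\Hh_R$ is finite locally free over $\Hh_{R'}$ of some constant rank $d\geqslant 1$. Taking norms shows that $d$ kills the kernel of $\Pic(\Hh_{R'})\to\Pic(\Hh_R)$.
\end{proof}

\section{Power series with global values}\label{sec:rigid}

\subsection{The rigidity theorem}

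\begin{numpar}{Setup.}\label{par:setup}
In this section $F/\Q$ is Galois with group $G$, and $\ell\geqslant5$ is a prime that splits completely in $F$. Put $F_n=F(\mu_{\ell^n})$ for $n\leqslant\infty$. Then $\Gal(F_n/\Q)=G\times(\Z/\ell^n)^\times$ for finite $n$. Let $S$ be a finite set of rational primes not containing $\ell$, and let $E_n\subseteq F_n^\times$ be the group of elements that are units outside $S$.

Put $\Oo=\Oo_F\otimes\Z_\ell=\prod_{v\mid\ell}\Z_\ell$. The group $G$ acts on $\Oo\ps{q-1}$ through the coefficients. A series in this ring can be evaluated at $\zeta\in\mu_{\ell^n}$, with value in $F_n\otimes\Q_\ell$. We regard $F_n$ as a subring of $F_n\otimes\Q_\ell$. We write $\partial=q\,d/dq$, and $\log$ denotes the $\ell$-adic logarithm.
\end{numpar}

\begin{thm}\label{thm:rigid}
Let $g\in\Oo\ps{q-1}^\times$. Suppose that $g(\zeta)\in E_\infty$ and $(\partial g)(\zeta)\in F_\infty$ for all $\zeta\in\mu_{\ell^\infty}$. Then $\tau(g)/g$ is a constant power series for every $\tau\in N$.
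\end{thm}

The values of $g$ aren't assumed to be norm compatible. To get around this, we pass to an additive condition that is stable under more operations.

\begin{defi}
A series $A\in\Oo\ps{q-1}$ is \emph{global} if $A(\zeta)\in\Q\cdot\log E_\infty$ and $(\partial A)(\zeta)\in F_\infty$ for all $\zeta\in\mu_{\ell^\infty}$.
\end{defi}

If $A$ is global and $\zeta\in\mu_{\ell^n}$, then averaging over Galois conjugates shows $A(\zeta)\in\Q\cdot\log E_n$ and $(\partial A)(\zeta)\in F_n$. Let $\psi$ be the usual operator on $\Oo\ps{q-1}$, characterised by
\[
(\psi A)(q^\ell)=\frac1\ell\sum_{\eta\in\mu_\ell}A(\eta q).
\]
It is a left inverse of $A\mapsto A(q^\ell)$. Global series form a group. This group is stable under $A\mapsto A(q^k)$ for $k\geqslant1$. The formula above and its derivative show that it is stable under $\psi$ too.

\begin{prop}\label{prop:key}
If $A$ is global and $\psi A=0$, then $A$ is fixed by $N$.
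\end{prop}

We'll prove this in \S\ref{subsec:key}. Let's first see why it is enough.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Since $\Oo/\ell$ is a product of copies of $\mathbb F_\ell$, we have $g(q)^\ell\equiv g(q^\ell)\bmod\ell$. Hence
\[
A=\frac1\ell\log\frac{g(q)^\ell}{g(q^\ell)}
\]
lies in $\Oo\ps{q-1}$. With $L=\partial g/g$ we have $\partial A=L(q)-L(q^\ell)$. So $A$ is global.

Put $A_j=\psi^jA-(\psi^{j+1}A)(q^\ell)$. These series are global and killed by $\psi$, hence fixed by $N$. For every $J$,
\[
A=\sum_{j<J}A_j(q^{\ell^j})+(\psi^JA)(q^{\ell^J}),
\]
and $\partial$ of the last term is divisible by $\ell^J$. Therefore $\partial A$ is fixed by $N$.

Let $\tau\in N$. The series $\tau L-L$ is invariant under $q\mapsto q^\ell$, so it is a constant $a\in\Oo$. It follows that $\tau(g)/g=c\,q^a$, where $c=\tau(g(1))/g(1)\in F^\times$ and $q^a$ is formed in each factor of $\Oo$. Evaluating at $\zeta=\zeta_{\ell^n}$ shows $\zeta^a\in F_n$. As $F_n$ is a field, $\zeta^a=\zeta^b$ for an integer $b$. Thus $a\in\Z+\ell^n\Oo$ for all $n$, and so $a$ lies in the diagonal $\Z_\ell\subseteq\Oo$. But $a=\tau L(1)-L(1)$ has trace zero. Hence $a=0$.
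\end{proof}

\subsection{Reciprocity and transcendence}\label{subsec:key}

We need three classical results. Let $U_n$ be the product of the groups of principal units at the places of $F_n$ above $\ell$, and let $U=\varprojlim U_n$ along the norms. All these completions are $\Q_\ell(\mu_{\ell^n})$, so the first two results apply factor by factor.

\begin{numpar}{Coleman power series.}\label{par:coleman}
For $u=(u_n)\in U$ there is a unique $c_u\in\Oo\ps{q-1}^\times$ with $c_u(\zeta_{\ell^n})=u_n$ for all $n\geqslant1$. It satisfies $\prod_{\eta\in\mu_\ell}c_u(\eta q)=c_u(q^\ell)$. The series
\[
\frac1\ell\log\frac{c_u(q)^\ell}{c_u(q^\ell)},\qquad u\in U,
\]
are exactly those $A\in\Oo\ps{q-1}$ with $\psi A=0$ and $(\partial A)(1)=0$. See \cite{Col79} and \cite[Theorems~2.1.2 and~3.5.1]{CS}.

Put $d_n=(\partial c_u/c_u)(\zeta_{\ell^n})$. The logarithmic derivative of the product formula gives
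\begin{equation}\label{eq:trace}
\Tr_{F_{n+1}/F_n}(d_{n+1})=\ell\,d_n\qquad(n\geqslant1).
\end{equation}
\end{numpar}

\begin{numpar}{The explicit reciprocity law.}\label{par:erl}
Let $u\in U$, $k\geqslant1$ and $\eta\in U_k$. The product of the $\ell^k$th Hilbert symbols $(u_k,\eta)_v$ over all $v\mid\ell$ is $\zeta_{\ell^k}^t$, where
\[
t=\pm\,\ell^{-k}\Tr_{F_k\otimes\Q_\ell/\Q_\ell}(d_k\log\eta).
\]
The sign depends only on conventions. This is due to Iwasawa and Wiles \cite{Iwa,Wil}; see also \cite[Chapter~I, \S4]{dS}.
\end{numpar}

\begin{numpar}{The Baker--Brumer theorem.}\label{par:brumer}
Logarithms of algebraic $\ell$-adic units that are linearly independent over $\Q$ are linearly independent over $\Qbar$ \cite{Bru}. Fix embeddings $F_n\subseteq\Qbar\subseteq\Qbar_\ell$. Then the map
\[
\Qbar\otimes\Oo_{F_n}^\times\longrightarrow\Qbar_\ell,\qquad\alpha\otimes\eta\longmapsto\alpha\log\eta,
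\]
is injective.
\end{numpar}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The series $A(q^2)-2A(q)$ is global, is killed by $\psi$, and has vanishing derivative at $1$. Suppose it is fixed by $N$. For $\tau\in N$, the series $B=\tau A-A$ then satisfies $B(q^2)=2B(q)$, so it is a multiple of $\log q$. Since $B$ has integral coefficients, $B=0$.

We may therefore assume $(\partial A)(1)=0$, so that $A$ comes from some $u\in U$ as in \ref{par:coleman}. For $n\geqslant2$ let $e_n=1-\ell^{-1}\Tr_{F_n/F_{n-1}}$, an idempotent of $\Q[\Gal(F_n/F)]$. By \eqref{eq:trace},
\begin{equation}\label{eq:values}
A(\zeta_{\ell^n})=\log u_n-\tfrac1\ell\log u_{n-1},\qquad
a_n:=(\partial A)(\zeta_{\ell^n})=d_n-d_{n-1}=e_nd_n .
\end{equation}
By assumption, $a_n\in F_n$.

Let $M_n$ be the maximal abelian pro-$\ell$ extension of $F_n$ unramified outside $\ell$, and put $\Xx=\Gal(M_\infty/F_\infty)$. The element $\delta=\sigma_{1+\ell}$ topologically generates $\Gal(F_\infty/F_1)$. Put $\Lambda=\Z_\ell\ps{\delta-1}$ and $\omega_n=\delta^{\ell^{n-1}}-1$. Then $\Xx$ is a finitely generated $\Lambda$-module, and $\Xx/\omega_n\Xx=\Gal(M_n/F_\infty)$; see \cite[\S13.5]{Was}. The local Artin maps send $u$ to an element $\bar u\in\Xx$. Its image in $\Gal(M_n/F_n)$ is the Artin symbol of $u_n$.

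\medskip
\emph{Step 1: $\bar u$ is $\Lambda$-torsion.} Primes above $S$ have open decomposition groups in $\Gal(F_\infty/F)$. So for large $n$, the group $\Gal(F_n/F_{n-1})$ fixes every prime above $S$, and $\omega_{n-1}$ maps $E_n$ into $\Oo_{F_n}^\times$. By \eqref{eq:values},
\[
\omega_{n-1}\log u_n=\omega_{n-1}A(\zeta_{\ell^n})\in\Q\cdot\log\Oo_{F_n}^\times .
\]
The kernel of $\log$ on local units is finite. Hence some positive power of $u_n^{\omega_{n-1}}$ is a global unit, and its Artin symbol is trivial by global reciprocity. Thus $\omega_{n-1}\bar u$ has finite order in $\Xx/\omega_n\Xx$.

Let $\lambda\colon\Xx\to\Lambda$ be $\Lambda$-linear. Since $\Lambda/\omega_n$ is torsion free, $\omega_n/\omega_{n-1}$ divides $\lambda(\bar u)$ for all large $n$. By Weierstrass preparation, $\lambda(\bar u)=0$. As $\Xx$ is finitely generated and $\lambda$ was arbitrary, some non-zero $P\in\Lambda$ kills $\bar u$.

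\medskip
\emph{Step 2: a linear relation between logarithms.} All $\ell$-power roots of a unit $\eta\in\Oo_{F_n}^\times$ lie in $M_\infty$. Kummer theory thus gives a pairing $\Xx\times\Oo_{F_n}^\times\to\Z_\ell$, defined by
\[
y(\eta^{1/\ell^k})=\zeta_{\ell^k}^{\langle y,\eta\rangle}\eta^{1/\ell^k}\quad\text{for all }k.
\]
It satisfies $\langle\delta y,\eta\rangle=(1+\ell)\langle y,\delta^{-1}\eta\rangle$. We obtain a $\Lambda$-linear map
\[
\Xx\longrightarrow W_n=\Hom\bigl(e_n(\Q\otimes\Oo_{F_n}^\times),\Q_\ell\bigr).
\]
Here the eigenvalues of $\delta$ on $W_n$ have the form $(1+\ell)\beta$, with $\beta$ a root of unity of exact order $\ell^{n-1}$. Since $P$ has only finitely many zeros, it acts invertibly on $W_n$ for large $n$. For such $n$ we get $\langle\bar u,e_n\eta\rangle=0$ for every unit $\eta$.

On the other hand, $\eta^{\ell-1}$ is a principal unit at all places above $\ell$. Applying \ref{par:erl} for all $k\geqslant n$, and using \eqref{eq:trace}, we find
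\[
\langle\bar u,\eta\rangle=\pm\,\ell^{-n}\Tr_{F_n\otimes\Q_\ell/\Q_\ell}(d_n\log\eta).
\]
The idempotent $e_n$ is self-adjoint for the trace form, and $e_nd_n=a_n$. So for large $n$,
\begin{equation}\label{eq:relation}
\sum_{\sigma\in\Gal(F_n/\Q)}\sigma(a_n)\log\sigma(\eta)=0\quad\text{in }\Qbar_\ell,\text{ for all }\eta\in\Oo_{F_n}^\times .
\end{equation}

\medskip
\emph{Step 3: $a_n$ is fixed by $N$ for large $n$.} Consider
\[
T=\sum_\sigma\sigma(a_n)\,[\sigma]\in\Qbar\bigl[\Gal(F_n/\Q)\bigr].
\]
By \eqref{eq:relation} and \ref{par:brumer}, $T$ annihilates $\Qbar\otimes\Oo_{F_n}^\times$. Let $c$ be a complex conjugation in $\Gal(F_n/\Q)$. By Dirichlet's unit theorem, the sum of $\Qbar\otimes\Oo_{F_n}^\times$ and the trivial representation is induced from the trivial representation of $\langle c\rangle$. So it contains every irreducible representation $\pi$ with $\pi(c)\neq-1$.

All complex conjugations act in the same way on $\mu_{\ell^n}$, so their pairwise products generate $N\times\{1\}$. If $\pi(c)=-1$, then every conjugate of $c$ acts by $-1$, and $\pi$ is trivial on $N$. It follows that $\pi(T)=0$ whenever $\pi$ is non-trivial on $N$. For $\tau\in N$, the element $([\tau]-1)T$ therefore vanishes in every irreducible representation, so it is zero. Comparing coefficients gives $\tau(a_n)=a_n$.

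\medskip
\emph{Step 4: conclusion.} For $\tau\in N$, the series $\partial(\tau A-A)$ vanishes at $\zeta_{\ell^n}$ for all large $n$. By Weierstrass preparation in each factor of $\Oo$, it is zero. So $\tau A-A$ is constant. Since $\psi$ kills this series and fixes constants, $\tau A=A$.
\end{proof}

\section{Line bundles of infinite order}\label{sec:upper}

\subsection{Units of the Habiro ring}

A split prime controls a unit up to a constant. The Frobenius twists at the remaining primes control the constant.

\begin{thm}\label{thm:units}
Let $N$ be the group attached to the Galois closure of $F$ in \ref{par:notation}(b). Then $u^{|N|}\in\Hh_{R^\cm}$ for every $u\in(\Hh_R)^\times$.
\end{thm}

\begin{proof}
By \ref{par:ring}(b) we may assume that $F$ is Galois over $\Q$. Choose a completely split prime $\ell\nmid\Delta$. By \ref{par:ring}(d), applied to $u$ and $u^{-1}$, the series $g(q)=u_1(q-1)$ satisfies the hypotheses of Theorem~\ref{thm:rigid}. Here $S$ is the set of prime divisors of $\Delta$. So for $\tau\in N$, the element $v=\tau(u)/u$ has $v_1=c_\tau$ for a constant $c_\tau\in R^\times$.

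Let $p\nmid\Delta$. By \eqref{eq:glue}, $v_p=\varphi_p^{-1}(c_\tau)$. This constant lies both in $R_p$ and in $R[\zeta_p]$, hence in $R$. Its component at $\mathfrak p\mid p$ is $\operatorname{Frob}_{\mathfrak p}^{-1}(c_\tau)$, which therefore doesn't depend on $\mathfrak p$. By Chebotarev's theorem, $s(c_\tau)$ depends only on the conjugacy class of $s\in G$. So $c_\tau$ is fixed by $[G,G]$, and in particular by $N$.

The cocycle $\tau\mapsto c_\tau$ is thus a homomorphism on $N$, and $c_\tau^{|N|}=1$. By \ref{par:ring}(a) we get $v^{|N|}=1$. Hence $u^{|N|}$ is fixed by $N$.
\end{proof}

\subsection{Values of sections}

\begin{prop}\label{prop:values}
Let $f\in\Hh_{R,\xi}$. Let $\ell\nmid\Delta M_{\widetilde F}$ be a prime that splits completely in $F$, and suppose that $f_1(0)$ is a unit at all places above $\ell$. Put
\[
y_n=f_{\ell^n}(0)^{\ell^n}\in F(\mu_{\ell^n}).
\]
Then $y_n\neq0$ for all $n$. If all $y_n$ are units outside one finite set of rational primes, then the image of $\xi$ in $K_3(F)\otimes\Q$ lies in $K_3(F^\cm)\otimes\Q$.
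\end{prop}

\begin{proof}
By Galois descent we may replace $F$ by $\widetilde F$. Since $\Delta$ is even, condition (G) with $\gamma=2$ gives
\[
u=f(q^2)^2f(q^{-1})\in\Hh_R .
\]
Put $g(q)=u_1(q-1)$. Then $g(1)=f_1(0)^3$, so $g\in\Oo\ps{q-1}^\times$. By \ref{par:ring}(d),
\begin{equation}\label{eq:gy}
g(\zeta_{\ell^n})^{\ell^n}=\sigma_2(y_n)^2\,\sigma_{-1}(y_n).
\end{equation}
The left-hand side is a unit above $\ell$, so $y_n\neq0$.

Now suppose that all $y_n$ are units outside a finite set. By \eqref{eq:gy} and \ref{par:ring}(d), Theorem~\ref{thm:rigid} applies to $g$ for a suitable $S$. Fix $\tau\in N$ and put $b=\tau(f_1(0))/f_1(0)\in F^\times$. Then $\tau(g)=b^3g$. Consider
\[
t=\frac{\tau(y_n)}{y_n\,b^{\ell^n}}\in F_n^\times .
\]
By \eqref{eq:gy}, $\sigma_2(t)^2\sigma_{-1}(t)=1$. The element $2\sigma_2+\sigma_{-1}$ is invertible in $\Q[(\Z/\ell^n)^\times]$, because $2\chi(2)+\chi(-1)\neq0$ for every character $\chi$. So $t$ is a root of unity.

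As $\ell$ is unramified in $F$, the $\ell$-primary part $t'$ of $t$ lies in $\mu_{\ell^n}$. For $t'$ the relation reads $t'^3=1$, so $t'=1$. Hence $t$ is an $\ell^n$th power in $F_n$.

Now $y_n$ represents $\varepsilon_{\ell^n}(\xi)$, and so $t$ represents $\varepsilon_{\ell^n}(\tau\xi-\xi)$. By the injectivity recalled in \ref{par:chern}, $\tau\xi-\xi$ is divisible by $\ell^n$ for every $n$. Since $K_3(F)$ is finitely generated, $\tau\xi-\xi$ is torsion. Thus $\xi$ is fixed by $N$ in $K_3(F)\otimes\Q$.
\end{proof}

\begin{thm}\label{thm:upper}
We have $\ker(\reg)\otimes\Q\subseteq K_3(F^\cm)\otimes\Q$.
\end{thm}

\begin{proof}
Suppose $f$ generates $\Hh_{R,\xi}$. By Theorem~\ref{thm:GSWZ}, there is $f'\in\Hh_{R,-\xi}$ with $ff'=1$. Applying (G) to both $f$ and $f'$ shows that $u=f(q^2)^2f(q^{-1})$ is a unit of $\Hh_R$. In particular, $f_1(0)\in R^\times$.

Choose a completely split prime $\ell\nmid\Delta M_{\widetilde F}$. The left-hand side of \eqref{eq:gy} is a unit outside $\Delta$. So $2\sigma_2+\sigma_{-1}$ kills the part of the divisor of $y_n$ that is prime to $\Delta$. This operator is injective on torsion-free modules, so $y_n$ is a unit outside $\Delta$. Now apply Proposition~\ref{prop:values}.
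\end{proof}

\section{Generators over cyclotomic fields}\label{sec:lower}

Until Theorem~\ref{thm:lower}, let $F=\Q(\mu_M)$, where all prime factors of $M$ divide $\Delta$. For $z\in\mu_M\smallsetminus\{1\}$ we have $1-z\in R^\times$. Let $z_m\in\mu_M$ be the unique $m$th root of $z$, so that $\varphi_p(z_{pm})=z_m$.

\subsection{The Pochhammer symbol}

\begin{numpar}{Cyclotomic classes.}\label{par:cyclotomic}
Call $\xi\in K_3(F)$ \emph{cyclotomic} if its image in the Bloch group has the form $\sum n_z[z]$, with $n_z\in\Z$ and $z\in\mu_M\smallsetminus\{1\}$. By the theorems of Bloch and Suslin \cite{Blo,Sus}, cyclotomic classes form a subgroup of finite index.

Let $I_m=\{j\in\Z:|j|<m/2\}$, and let $\langle i\rangle\in I_m$ denote the residue of $i$ modulo $m$. Put
\[
\varepsilon_{m,z}=\prod_{j\in I_m}(1-z_m\zeta_m^j)^{-j}.
\]
Modulo $m$th powers, this is the inverse of the cyclic quantum dilogarithm of $z_m$. For a cyclotomic class,
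\begin{equation}\label{eq:norm}
D_p(\xi)=\sum n_z\Li_2(z),\qquad\varepsilon_m(\xi)=\prod\varepsilon_{m,z}^{n_z}.
\end{equation}
Here $\Li_2$ is Coleman's dilogarithm. The second formula is the description of the Chern class by the cyclic quantum dilogarithm, due to \cite[\S2]{CGZ} and Hutchinson \cite{Hut}.

Both formulas involve a sign convention. Changing both signs only replaces $\xi$ by $-\xi$. The relative sign is part of the definition of $\Hh_{R,\xi}$. We take the one that occurs in the asymptotics of the Pochhammer symbol, on which that definition is modelled. None of this was used in \S\ref{sec:upper}.
\end{numpar}

\begin{numpar}{The series $\Psi_z$.}\label{par:Psi}
Let $B_k$ be the Bernoulli polynomials, and put $\beta_k(j,m)=B_k(\frac12+\frac jm)\,m^{k-1}/k!$. Thus
\begin{equation}\label{eq:bernoulli}
\sum_{k\geqslant0}\beta_k(j,m)h^{k-1}=\frac{e^{jh}}{e^{mh/2}-e^{-mh/2}} .
\end{equation}
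We have $\beta_0(j,m)=1/m$, $\beta_1(j,m)=j/m$ and $\beta_k(-j,m)=(-1)^k\beta_k(j,m)$. With $\theta_m^m=\varepsilon_{m,z}$ and $q=\zeta_me^h$, define
\[
\Psi_{z,m}=\theta_m\exp\Biggl(\sum_{j\in I_m}\sum_{k\geqslant2}\beta_k(j,m)\Li_{2-k}(z_m\zeta_m^j)\,h^{k-1}\Biggr).
\]
The functions $\Li_s$ with $s\leqslant0$ are rational, so $\Psi_{z,m}\in\theta_mF(\zeta_m)\ps x$. This series is the formal expansion of $(q^{1/2}z_m;q)_\infty$ at $\zeta_m$ with its exponential singularity removed. We'll only use the displayed formula.

As equivariance datum we take
\[
w_\gamma=\prod_{j\in I_m}(1-z_m\zeta_m^{\gamma j})^{-(\gamma j-\langle\gamma j\rangle)/m}.
\]
Let $\Theta=\sum_{j\in I_m}\frac jm[j]\in\Q[\Z/m]$. The vector of exponents of $w_\gamma$ is $-(\gamma\sigma_\gamma-1)\Theta$, and that of $\varepsilon_{m,z}$ is $-m\Theta$. So the identities \eqref{eq:datum} already hold for the exponents. By Lemma~\ref{lem:datum}, we may use this datum. Note that $w_{-1}=1$. Together with the symmetry of $\beta_k$, this gives $\Psi_z(q^{-1})=\Psi_z(q)^{-1}$.
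\end{numpar}

The first of our two verifications is a variant of the construction of local sections in \cite{GSWZ}.

\begin{lem}\label{lem:L}
For every $p\nmid\Delta$, the collection $\Psi_z$ is an invertible local section, with $\Li_2(z)$ in place of $D_p(\xi)$.
\end{lem}

\begin{proof}
Only \eqref{eq:local} needs to be checked. Let $p\nmid m$. Each $y_j=z_m\zeta_m^j$ is a root of unity different from $1$, of order prime to $p$. The distribution relation gives $\sum_j\Li_2(y_j)=\Li_2(z)/m$. Hence
\[
\log\widehat\Psi_{z,m}=\sum_{j\in I_m}\sum_{k\geqslant0}\beta_k(j,m)\Li_{2-k}(y_j)\,h^{k-1}.
\]
Applying $\varphi_p$ and $q\mapsto q^p$ replaces $y_j$ by $y_j^p$ and $h$ by $ph$. For such roots of unity $y$ and all integers $s$, we have
\[
\Li_s(y)-p^{-s}\Li_s(y^p)=\lim_{r\to\infty}\frac1{1-y^{p^r}}\sum_{0<n<p^r,\ p\nmid n}\frac{y^n}{n^s};
\]
see \cite[Lemma~7.2]{Col82}. By \eqref{eq:bernoulli}, the left-hand side of \eqref{eq:local} is therefore the coefficientwise limit of
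\[
\sum_{j\in I_m}\ \sum_{0<n<p^r,\ p\nmid n}\frac{y_j^n}{n(1-y_j^{p^r})}\cdot\frac{e^{jnh}}{e^{mnh/2}-e^{-mnh/2}} .
\]
Since $e^h=1+x/\zeta_m$ and $p\nmid2mn$, every summand lies in $x^{-1}R_p[\zeta_m]\ps x$.
\end{proof}

\subsection{Global gluing}

\begin{lem}\label{lem:G}
For every $\gamma\geqslant1$ we have $\Psi_z(q^\gamma)^\gamma\Psi_z(q^{-1})\in(\Hh_{R[1/\gamma]})^\times$.
\end{lem}

\begin{proof}
In this proof, $m$ and $d$ are prime to $\gamma\Delta$. For $r\in I_m$ put
\[
b_k(r,m)=\gamma^k\beta_k(\langle\gamma^{-1}r\rangle,m)-\beta_k(r,m).
\]
Then $b_0(r,m)=0$ and $b_1(r,m)\in\Z$. For $y\in\mu_M\smallsetminus\{1\}$ define
\[
V_m(y)=\prod_{r\in I_m}(1-y\zeta_m^r)^{-b_1(r,m)}\exp\Biggl(\sum_{r\in I_m}\sum_{k\geqslant2}b_k(r,m)\Li_{2-k}(y\zeta_m^r)\,h^{k-1}\Biggr).
\]
By \ref{par:Psi}, the collection in question is $(V_m(z_m))_m$.

\medskip
\emph{Claim. Fix $y$, $m$ and $n\geqslant1$. There is a unit $\Pi$ of $R[1/\gamma][q]/(q^m-1)^n$ whose expansion at $\zeta_d$ is $V_d(y)$ modulo $h^n$, for every $d\mid m$.}
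\medskip

In the ring $C=\Z[1/2\gamma][q]/(q^m-1)^n$ the element $q^m$ is unipotent. So we can define a square root $s=q^{(m+1)/2}(q^m)^{-1/2}$ of $q$ by the binomial series. Consider the Laurent polynomial $[\gamma]=(s^\gamma-s^{-\gamma})/(s-s^{-1})$. Both $[\gamma]$ and $s+1$ are units of $C$. Indeed, in every residue field of $C$ we have $s^m=1$ and $2\gamma\neq0$, and $m$ is prime to $2\gamma$. Moreover, $\gamma-[\gamma]$ is divisible by $s-1$ in $\Z[s^{\pm1}]$. Hence
\[
b=\frac{\gamma}{s^\gamma-s^{-\gamma}}-\frac1{s-s^{-1}}=\frac{\gamma-[\gamma]}{s-1}\cdot\frac{s}{(s+1)[\gamma]}
\]
defines an element of $C$. Choose a representative $\sum_ia_iq^i\in\Z[1/2\gamma][q]$.

Let $d\mid m$, let $\zeta$ be any $d$th root of unity, and substitute $q=\zeta e^h$. Then $s^d=e^{dh/2}$, and so
\[
\frac1{s-s^{-1}}=\frac{\sum_{j\in I_d}q^j}{s^d-s^{-d}}=\sum_{j\in I_d}\zeta^j\sum_{k\geqslant0}\beta_k(j,d)h^{k-1}.
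\]
It follows that $b$ has the expansion $\sum_{r\in I_d}\zeta^r\sum_{k\geqslant1}b_k(r,d)h^{k-1}$. As this holds for all $\zeta\in\mu_d$, Fourier inversion gives
\begin{equation}\label{eq:moments}
\sum_{i\equiv r\bmod d}a_i\frac{i^{k-1}}{(k-1)!}=b_k(r,d)\qquad(1\leqslant k\leqslant n).
\end{equation}
With $\langle i\rangle$ taken modulo $m$, put
\[
\Pi=\prod_{r\in I_m}(1-yq^r)^{-b_1(r,m)}\prod_i\biggl(\frac{1-yq^i}{1-yq^{\langle i\rangle}}\biggr)^{-a_i}.
\]
Each $1-yq^i$ is a unit, because it divides $1-y^m$ modulo $q^m-1$. The quotients are unipotent, so their powers with exponents in $\Z[1/2\gamma]$ are defined by the binomial series. Finally,
\[
(1-y\zeta^ie^{ih})^{-1}=(1-y\zeta^i)^{-1}\exp\Biggl(\sum_{k\geqslant2}\Li_{2-k}(y\zeta^i)\frac{(ih)^{k-1}}{(k-1)!}\Biggr).
\]
Substituting this into $\Pi$ and using \eqref{eq:moments} proves the claim.

\medskip
The claim shows that $V_d(y)$ is a unit of $R[1/\gamma][\zeta_d]\ps x$. Now let $p\nmid\gamma\Delta$ and apply the claim with $m=pd$. One polynomial then agrees with $V_d(y)$ modulo $(q-\zeta_d)^n$ and with $V_{pd}(y)$ modulo $(q-\zeta_{pd})^n$. Both moduli tend to $0$ in $R_p[\zeta_{pd}]\ps{q-\zeta_{pd}}$ as $n\to\infty$. So the re-expansion of $V_d(y)$ at $\zeta_{pd}$ is $V_{pd}(y)$. For $y=z_d$ we have $V_{pd}(z_d)=\varphi_pV_{pd}(z_{pd})$, which gives \eqref{eq:glue}. The inverses of the series $V_d(z_d)$ then glue as well.
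\end{proof}

\begin{prop}\label{prop:free}
If $\xi$ is cyclotomic with image $\sum n_z[z]$, then $\Hh_{R,\xi}$ is free with generator $\Psi=\prod_z\Psi_z^{n_z}$.
\end{prop}

\begin{proof}
By \eqref{eq:norm} and Lemmas~\ref{lem:L} and~\ref{lem:G}, the collection $\Psi$ satisfies (L) and (G) for $\xi$. Likewise $\Psi^{-1}$ satisfies them for $-\xi$. For $f\in\Hh_{R,\xi}$, Theorem~\ref{thm:GSWZ} now gives $f\Psi^{-1}\in\Hh_R$.
\end{proof}

\begin{thm}\label{thm:lower}
For every number field $F$, the Habiro regulator sends the image of $K_3(F^\ab)$ to a finite group.
\end{thm}

\begin{proof}
By the Kronecker--Weber theorem, $F^\ab\subseteq\Q(\mu_M)$ for some $M$ whose prime factors divide $\Delta$. By \ref{par:cyclotomic} and Proposition~\ref{prop:free}, the regulator of $\Q(\mu_M)$ has finite image. Apply Corollary~\ref{cor:basechange} first to $F^\ab\subseteq\Q(\mu_M)$ and then to $F^\ab\subseteq F$.
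\end{proof}

\begin{numpar}{Proof of Corollary~\ref{cor:main}.}\label{par:proofcor}
Theorems~\ref{thm:upper} and~\ref{thm:lower} together give Theorem~\ref{thm:main}.

If $F$ has no CM subfield, then $F^\cm$ is totally real and $K_3(F^\cm)\otimes\Q=0$. So the kernel is torsion. Conversely, a torsion class $\xi$ is killed by a power of $\Delta$. Then all $\varepsilon_m(\xi)$ and $D_p(\xi)$ are trivial, and $\Hh_{R,\xi}=\Hh_{R,0}$. This proves (a).

Part (b) follows because $K_3(F^\ab)$ then has rank $r_2(F^\ab)>0$. In the situation of (c), either $F^\cm$ is totally real or $F^\cm=F^\ab$. In both cases the two bounds in Theorem~\ref{thm:main} coincide.\qed
\end{numpar}

\end{document}
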